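# Étale extensions of Tambara functors and of normed ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any finite group. We classify all étale extensions of an arbitrary $G$-Tambara functor. They correspond to the diagrams of ordinary étale extensions of its geometric fixed point rings that satisfy one Smith-theoretic condition. We show that these extensions lift uniquely to $G$-ring spectra with norms, and we characterize them by André–Quillen homology. Applications include the classification of normed separable algebras in compact $G$-spectra for all $G$, étale base change for equivariant THH, and the fact that Witt–Burnside rings preserve étale maps.

## 1. Introduction

Rings and Green functors are commutative. We write $R(H)$ for $R(G/H)$ and $\otimes_R$ for the relative box product.

For a map $R\to B$ of Tambara functors, Hill [H] defined the genuine Kähler differentials $\Omega^{1,G}_{B/R}=I/I^{>1}$. Here $I=\ker(B\otimes_RB\to B)$, and $I^{>1}$ is generated by products and proper norms of elements of $I$. He called the map formally étale if $B$ is flat and $\Omega^{1,G}_{B/R}=0$. Following Wisdom [Wi], it is *étale* if it is also finitely presented.

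### Previous results

- Hill [H] and Lindenstrauss–Richter–Zou [LRZ] gave families of formally étale maps. Richter [Ri] showed that flat separable maps are formally étale, and that the Burnside functor has no nontrivial connected Galois extensions.
- Wisdom [Wi] classified the *finite* étale extensions of the constant Tambara functor on an algebraically closed field. He also obtained results for cohomological functors with $|G|$ invertible.
- Naumann–Pol–Ramzi [NPR] showed that normed separable algebras in compact $G$-spectra come from finite $G$-sets when $G$ is solvable, and that this fails otherwise.
- Liang [Li] extended Lurie's étale rigidity theorem to $\mathbb E_\infty$-algebras in a class of categories that includes $G$-spectra. These algebras do not carry norms.

### New results

The geometric fixed point rings of a Green functor are
$$\Phi^HR=R(H)\Big/\sum_{K<H}\operatorname{tr}_K^HR(K).$$
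If $R$ is a Tambara functor, its norms induce ring maps $n_K^H\colon\Phi^KR\to\Phi^HR$ (§6). Thus $\Phi R$ is a *diagram*, by which we mean a functor from the orbit category of $G$ to rings.

A *point* of a ring is a homomorphism to an algebraically closed field. Call $(K,H)$ a *$p$-pair* if $K\trianglelefteq H$ and $H/K$ is a nontrivial $p$-group. If $y$ is an $H$-invariant point of $\Phi^KR$ of characteristic $p$, then $y\circ\operatorname{res}^H_K$ kills proper transfers. The points of $\Phi^HR$ obtained in this way are the *Tate points* of $(K,H)$.

**Definition.** A diagram $E$ under $\Phi R$ satisfies the *Smith condition* if, for every $p$-pair $(K,H)$ and each of its Tate points $x$, composition with $n_K^H$ is a bijection
$$\{\text{points of }E(H)\text{ extending }x\}\longrightarrow\{\text{points of }E(K)\text{ extending }x\circ n_K^H\}^{H/K}.$$

**Theorem A (classification).** *Let $R$ be any $G$-Tambara functor. Then $\Phi$ is an equivalence from étale $R$-algebras to the category of diagrams $E$ under $\Phi R$ such that every $\Phi^HR\to E(H)$ is étale and the Smith condition holds. If $B$ is étale and $C$ is any Tambara $R$-algebra, then*
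$$\operatorname{Hom}_R(B,C)\cong\operatorname{Hom}_{\Phi R}(\Phi B,\Phi C).$$

Theorem 4.1 gives the corresponding classification over every Green functor.

Write $\pi_n$ for homotopy Mackey functors. A map $A\to B$ of normed $G$-ring spectra is *étale* if $\pi_0A\to\pi_0B$ is étale and $\pi_0B\otimes_{\pi_0A}\pi_nA\cong\pi_nB$ for all $n\in\mathbb Z$.

**Theorem B (realization).** *For every normed $G$-ring spectrum $A$, the functor $\pi_0$ is an equivalence from étale normed $A$-algebras to étale Tambara $\pi_0A$-algebras. If $B$ is étale and $C$ is any normed $A$-algebra, then $\operatorname{Map}_A(B,C)\simeq\operatorname{Hom}_{\pi_0A}(\pi_0B,\pi_0C)$.*

Let $P\to B$ be a free simplicial resolution by Tambara $R$-algebras. The André–Quillen complex is $L_{B/R}=B\otimes_P\Omega^{1,G}_{P/R}$.

**Theorem C (characterization).** *For a map $R\to B$ of Tambara functors, the following are equivalent.*

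1. *It is étale.*
2. *$B$ is flat, and every $\Phi^HR\to\Phi^HB$ is étale.*
3. *$B$ is finitely presented, $\Phi B$ satisfies the Smith condition, and $L_{B/R}$ is acyclic.*
4. *$B$ is finitely presented, $\Phi B$ satisfies the Smith condition, and $\operatorname{Hom}_R(B,C)\cong\operatorname{Hom}_R(B,C/N)$ for every Tambara ideal $N\subset C$ with $N^{>1}=0$.*

Without the Smith condition, (4) does not imply flatness (Example 8.1). So Grothendieck's infinitesimal criterion fails for Tambara functors, and the Smith condition is exactly what repairs it.

**Corollary 1.** *Suppose that $N_e^H\operatorname{res}_e^H(a)=a^{|H|}$ for all $H$ and all $a\in R(H)$. Then $B\mapsto B(e)$ is an equivalence from étale $R$-algebras to $G$-equivariant étale $R(e)$-algebras.*

The hypothesis holds whenever restrictions are injective. This includes all constant functors, all fixed point functors and all Tambara fields.

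**Corollary 2.** *The following categories are equivalent:*

- *finite étale algebras over the Burnside Tambara functor;*
- *normed $G$-ring spectra whose underlying algebra is compact and separable;*
- *the opposite of the category of presheaves of finite sets on the orbits $G/P$ with $P$ perfect.*

For solvable $G$ these presheaves are finite $G$-sets, which recovers the theorem of [NPR].

**Corollary 3.** *If $A\to B$ is an étale map of normed $G$-ring spectra, then $B\otimes_A\operatorname{THH}(A)\simeq\operatorname{THH}(B)$, where $\operatorname{THH}(A)=S^1\otimes A$.*

Such a formula was proposed in [Wi].

**Corollary 4.** *If $k\to k'$ is an étale ring map, then so is the map of Witt–Burnside rings $\mathbb W_G(k)\to\mathbb W_G(k')$.*

For cyclic $G$ this is the theorem of van der Kallen [vdK] and Borger [Bo].

### Method

We first classify étale Green algebras, one conjugacy class of subgroups at a time. We then construct norms by showing that the desired algebra is the terminal étale algebra mapping to a Tambara functor defined by congruences.

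Section 3 adapts arguments of Lurie [HA, §7.5], [SAG, §16.2] and overlaps with [Li]. Ghost rings and their congruences go back to Dress and Thévenaz; see [C+] for the Burnside Tambara functor. Diagrams of geometric fixed points were used by Wimmer [Wim] with $|G|$ inverted, where there are no Tate points.

**Convention.** In §§2–6, "étale" means condition (2) of Theorem C, for both Green and Tambara functors. Section 7 shows that this agrees with the definition above.

## 2. Preliminaries

### Modules

Let $R$ be a Green functor. The modules $R_T=R(T\times-)$, for finite $G$-sets $T$, are self-dual projective generators. By Lazard's theorem for additive categories [OR], a module is flat if and only if it is a filtered colimit of modules $R_T$.

The functor $\Phi^H$ is symmetric monoidal, preserves colimits, and sends $R_T$ to $(\Phi^HR)^{T^H}$. Hence it preserves flatness. Étale maps are stable under base change, tensor products and restriction to subgroups. By induction on $H$, a module $M$ with all $\Phi^HM=0$ is zero. So the functors $\Phi^H$ jointly detect surjectivity.

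An $R$-algebra $B$ is *separable* if the kernel of $B\otimes_RB\to B$ is generated by $1-\epsilon$ for an idempotent $\epsilon\in(B\otimes_RB)(G)$. This idempotent is unique.

### Étale ring maps

We use three classical facts. Write $V_Q=V/(qv-v)$ for the coinvariant *ring* of a finite group $Q$ acting on a ring $V$.

**(E1)** Base change along a universal homeomorphism $C\to C'$ is an equivalence on étale algebras [SGA4, VIII.1.1]. Hence $\operatorname{Hom}_V(V',C)=\operatorname{Hom}_V(V',C')$ whenever $C$ is a $V$-algebra and $V'$ is étale over $V$. This applies to *Frobenius isomorphisms*: maps of $\mathbb F_p$-algebras that have an inverse up to a power of Frobenius.

**(E2)** A map of étale algebras that is bijective on points is an isomorphism. In characteristic $p$, the relative Frobenius of an étale map is an isomorphism.

**(E3)** If $V\to V'$ is $Q$-equivariant and étale, then $V_Q\to V'_Q$ is étale. Indeed, $V'_Q=(V'\otimes_VV_Q)_Q$ is a finite colimit of étale $V_Q$-algebras.

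### Brauer systems

A *Brauer system* $D$ consists of:

- rings $D(H)$ for $H\le G$, with conjugation isomorphisms forming a $G$-action in which $H$ acts trivially on $D(H)$;
- for each $p$-pair $(K,H)$, a ring map
$$\tau_{K,H}\colon D(H)\to Z_{K,H}D:=D(K)_H/p.$$

The maps $\tau$ must commute with conjugation. They must also be *transitive*: if $(K,H)$, $(H,L)$ and $(K,L)$ are $p$-pairs, then $\tau_{K,L}$ is $\tau_{H,L}$ followed by the map $Z_{H,L}D\to Z_{K,L}D$ induced by $\tau_{K,H}$.

For a Green functor $R$, restriction makes $\Phi R$ a Brauer system. To see this, let $M<H$. If $K\not\le M$, then $\operatorname{res}_K^H\operatorname{tr}_M^Ha$ is a sum of proper transfers. If $K\le M$, it is a sum of $[H:M]$ conjugate elements. In both cases it vanishes in $Z_{K,H}\Phi R$.

A map $D\to E$ of Brauer systems is *étale* if every $D(H)\to E(H)$ is étale and, for every $p$-pair, $\tau$ induces an isomorphism
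$$E(H)\otimes_{D(H)}Z_{K,H}D\ \cong\ Z_{K,H}E.\tag{2.1}$$

## 3. Deformation and patching

In this section algebras are commutative algebras in the $\infty$-category $\mathrm{Sp}^G$ of genuine $G$-spectra, without norms. The discrete ones are the Green functors.

An $A$-module $M$ is *flat* if $\pi_0M$ is flat over $\pi_0A$ and $\pi_*M=\pi_0M\otimes_{\pi_0A}\pi_*A$. In that case
$$\pi_*(M\otimes_AN)=\pi_0M\otimes_{\pi_0A}\pi_*N\tag{3.1}$$
for every $N$. Indeed, both sides are homology theories in $N$, and they agree on the generators $A\wedge T_+$.

Conversely, suppose that $A$ and $M$ are connective and that $M\otimes_AN$ is discrete for all discrete $N$. Then $M$ is flat. The long exact sequence shows that $\pi_0M$ is flat, and the Postnikov filtration of $A$ computes $\pi_*M$.

Call an $A$-algebra $B$ *flat separable* if it is flat and $\pi_0B$ is separable over $\pi_0A$.

We use that each step in the Postnikov tower of a connective algebra is a square-zero extension, as is a surjection of Green functors with square-zero kernel [HA, 7.4.1.26–28]. That is, it has the form $C\times_{C\oplus\Sigma I}C\to C$, where $I$ is the fibre.

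**Proposition 3.1.** *If $B$ is flat separable over $A$, then $\operatorname{Map}_A(B,-)$ inverts square-zero extensions, and $\operatorname{Map}_A(B,C)\simeq\operatorname{Hom}_{\pi_0A}(\pi_0B,\pi_0C)$ for all $C$.*

*Proof.* By (3.1), $B\simeq(B\otimes_AB)[\epsilon^{-1}]$, so $B\otimes_{B\otimes_AB}B\simeq B$. Thus every space $\operatorname{Map}_A(B,C)$ is equivalent to its free loop space via the constant loops, and so is discrete.

Each fibre of $\operatorname{Map}_A(B,C\oplus M)\to\operatorname{Map}_A(B,C)$ is the loop space of the corresponding fibre for $\Sigma M$. It is therefore contractible. This proves the first claim.

By (3.1), $B\simeq A\otimes_{\tau_{\ge0}A}\tau_{\ge0}B$. So for the second claim we may assume that $A$, $B$ and $C$ are connective. It then follows from the first claim and the convergent Postnikov tower of $C$. ∎

**Lemma 3.2 (patching).** *Let $A=A_0\times_{A_{01}}A_1$ be a pullback of connective algebras with $\pi_0A_0\to\pi_0A_{01}$ surjective. Let $B_i$ be flat $A_i$-algebras, $i=0,1$, with a common base change $B_{01}$ to $A_{01}$. Then $B=B_0\times_{B_{01}}B_1$ is flat over $A$, and $A_i\otimes_AB\simeq B_i$. If the algebras are discrete and both $B_i$ are separable, then $B$ is separable.*

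*Proof.* The surjectivity hypothesis makes $B$ connective. For $i=0,1,01$, let $N_i$ be the cofibre of $A_i\otimes_AB\to B_i$. Then $N_0\oplus N_1\simeq N_{01}$, and $N_{01}$ is the base change of both $N_0$ and $N_1$.

Suppose that $n$ is the lowest degree in which $N_0\oplus N_1$ has nonzero homotopy. The map $\pi_nN_0\to\pi_nN_{01}$ is surjective, so $\pi_nN_1=0$. Then $\pi_nN_{01}=0$, a contradiction. Hence $A_i\otimes_AB\simeq B_i$.

The fibre $I$ of $A\to A_1$ is a connective $A_0$-module. For a discrete $A$-module $N$, consider the fibre sequence of internal function objects
$$F_A(A_1,N)\to N\to F_A(I,N).$$
The outer terms are coconnective modules over $A_1$ and $A_0$ respectively. By (3.1) they stay coconnective after applying $B\otimes_A-$. So $B\otimes_AN$ is discrete, and $B$ is flat.

In the discrete case, $B\otimes_AB$ is the pullback of the algebras $B_i\otimes_{A_i}B_i$. The separability idempotents agree over $A_{01}$ by uniqueness, so they patch to one for $B$. ∎

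**Proposition 3.3.**

(a) *Let $N$ be a square-zero ideal in a Green functor $R$. A flat $R$-algebra is separable if its reduction modulo $N$ is. Every flat separable $R/N$-algebra is such a reduction.*

(b) *For any algebra $A$, the functor $\pi_0$ is an equivalence from flat separable $A$-algebras to flat separable $\pi_0A$-algebras.*

*Proof.* For the first claim, lift the idempotent to an idempotent $\epsilon$. Since $B$ is flat, the kernel $I$ of the surjection $\epsilon(B\otimes_RB)\to B$ satisfies $I=NI$. Hence $I=0$.

Next let $\tilde A=A\times_{A\oplus\Sigma I}A$ be a square-zero extension with $A$ and $I$ connective, and let $B$ be flat separable over $A$. The two base changes of $B$ to $A\oplus\Sigma I$ have the same $\pi_0$. They are equivalent by Proposition 3.1, so Lemma 3.2 gives a flat lift of $B$ to $\tilde A$. This finishes (a).

In (b), full faithfulness is Proposition 3.1. For essential surjectivity, lift successively along the Postnikov tower of $\tau_{\ge0}A$. By flatness the lifts form a Postnikov tower. Take its limit and base change to $A$. ∎

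## 4. Étale algebras over Green functors

**Theorem 4.1.** *Let $R$ be a Green functor.*

(a) *Every étale $R$-algebra $B$ is separable, and $\Phi R\to\Phi B$ is an étale map of Brauer systems.*

(b) *For $B$ étale and any Green $R$-algebra $C$, the $R$-algebra maps $B\to C$ correspond bijectively to maps of Brauer systems $\Phi B\to\Phi C$ under $\Phi R$.*

(c) *Every étale Brauer system under $\Phi R$ is isomorphic to $\Phi B$ for an étale $B$.*

### One conjugacy class

Let $\mathcal F$ be a family of subgroups, closed under subconjugacy and possibly empty. Let $K$ be minimal outside $\mathcal F$, let $\mathcal K$ be its conjugacy class, and put $W=N_G(K)/K$. We work with Mackey functors that vanish on $\mathcal F$. For these, $M(K)=\Phi^KM$.

Evaluation at $K$ has a right adjoint $\beta$, on both Mackey and Green functors. It is given by $\beta V(T)=\operatorname{Map}_W(T^K,V)$, with transfers given by summing over fibres. Write $V(K')$ for the conjugate copy of $V$ at $K'\in\mathcal K$. Then
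$$\beta V(H)=\Big(\prod_{K'\in\mathcal K,\ K'\le H}V(K')\Big)^H.$$
The factor indexed by the $H$-class of $K'$ is transferred from $N_H(K')$. Therefore
$$\Phi^H\beta V=\prod_{K'\in\mathcal K,\ K'\trianglelefteq H}\operatorname{Br}_{H/K'}V(K'),\qquad \operatorname{Br}_QV:=V^Q\Big/\sum_{Q'<Q}\operatorname{tr}_{Q'}^QV^{Q'}.\tag{4.1}$$

Let $V$ be a ring and $Q\neq1$. The index of every proper subgroup of $Q$ vanishes in $\operatorname{Br}_QV$. So this ring is zero unless $Q$ is a $p$-group, and then it is an $\mathbb F_p$-algebra. In that case the natural map
$$\operatorname{Br}_QV\to V_Q/p\tag{4.2}$$
is a Frobenius isomorphism. Indeed, $v\mapsto\prod_{q\in Q}qv$ defines a ring map in the other direction, and both composites are the $|Q|$-th power map.

Abbreviate $\beta(M(K))$ to $\beta M$. For a flat $R$-module $M$ we have
$$M\otimes_R\beta R\cong\beta M,\tag{4.3}$$
because this holds for $M=R_T$ and both sides preserve filtered colimits.

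**Lemma 4.2.** *Let $V\to V'$ be a $W$-equivariant étale ring map. Then $\beta V\to\beta V'$ is étale and separable. For every nontrivial $p$-subgroup $Q\le W$,*
$$\operatorname{Br}_QV'\otimes_{\operatorname{Br}_QV}V_Q/p\cong V'_Q/p.$$

*Proof.* *Flatness.* Put $\Lambda=V^W$ and $\Lambda'=V'^W$. Fix a point of $\Lambda'$. Let $\Lambda'^{sh}$ and $\Lambda^{sh}$ be the strict henselizations at this point and at its restriction to $\Lambda$. As the point varies, the rings $\Lambda'^{sh}$ are jointly faithfully flat over $\Lambda'$. So it suffices to show that
$$\beta V'\otimes_{\Lambda'}\Lambda'^{sh}=\beta(V'\otimes_{\Lambda'}\Lambda'^{sh})$$
is flat over $\beta V$.

The points of $V$ and of $V'$ extending the chosen points form finite $W$-orbits $O$ and $O'$, with a restriction map $\pi\colon O'\to O$. Since $V$ is integral over $\Lambda$, we have $V\otimes_\Lambda\Lambda^{sh}=\prod_{x\in O}V^{sh}_x$. The same holds for $V'$. Étale maps induce isomorphisms of strict henselizations, so
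$$V'\otimes_{\Lambda'}\Lambda'^{sh}=\prod_{y\in O'}V^{sh}_{\pi(y)}.$$
This is the $W$-stable direct factor of $\operatorname{Map}(O',V\otimes_\Lambda\Lambda^{sh})$ indexed by the graph of $\pi$.

Put $T=G\times_{N_G(K)}O'$, so that $O'$ is a $W$-subset of $T^K$. The module in question is then a retract of the flat module $(\beta V)_T\otimes_\Lambda\Lambda^{sh}$.

*Separability.* By (4.3), $\beta V'\otimes_{\beta V}\beta V'=\beta(V'\otimes_VV')$. The separability idempotent of $V'$ is $W$-invariant, so $\beta V'$ is separable.

*Geometric fixed points.* It follows from (4.1) that $\operatorname{Br}_QV'$ is flat and separable over $\operatorname{Br}_QV$. By (E1), (E3) and (4.2), there is an étale $\operatorname{Br}_QV$-algebra $S$ whose base change to $V_Q/p$ is $V'_Q/p$. By (E1), the map $S\to V'_Q/p$ lifts to a map $u\colon S\to\operatorname{Br}_QV'$, which is bijective on points.

Since $S$ is étale, $u$ is flat and separable. The diagonal of $u$ is thus an open and closed immersion. It is also surjective, hence an isomorphism. So $u$ is a faithfully flat ring epimorphism, hence an isomorphism. Together with (4.1), this proves the remaining claims. ∎

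For a Green functor $C$ vanishing on $\mathcal F$, let $JC$ be the ideal with $JC(H)=\sum_{K'\in\mathcal K,\,K'\le H}\operatorname{tr}_{K'}^HC(K')$. Put
$$\bar C=C/JC,\qquad tC=\overline{\beta C},\qquad C'=\beta C\times_{tC}\bar C.$$
The functor $\bar C$ vanishes on $\mathcal F\cup\mathcal K$, and $\Phi^H\bar C=\Phi^HC$ for $H\notin\mathcal K$. If $C$ is an $R$-algebra, then $\bar C=C\otimes_R\bar R$.

**The map $C\to C'$ is surjective with square-zero kernel.** It is surjective because $JC\to J\beta C$ is. Its kernel consists of the elements of $JC$ that restrict to zero on $\mathcal K$. Such elements annihilate $JC$ by Frobenius reciprocity.

### Proof of Theorem 4.1

We prove the theorem for all $R$ vanishing on $\mathcal F$, by descending induction on $\mathcal F$. If $\mathcal F$ contains all subgroups, then $R=0$ and there is nothing to prove. Otherwise choose $K$ as above. The theorem holds for $\bar R$ and $tR$ by induction.

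**(a)** The algebra $\bar B$ is separable by induction. The algebra $B\otimes_R\beta R=\beta B$ is separable by Lemma 4.2. So $B\otimes_RR'$ is separable by Lemma 3.2, and $B$ is separable by Proposition 3.3(a).

By induction, (2.1) holds for the pairs whose smaller group is not in $\mathcal K$. For a $p$-pair $(K',H)$ with $K'\in\mathcal K$, apply $\Phi^H$ to (4.3) and take the factor of (4.1) indexed by $K'$. This gives
$$\Phi^HB\otimes_{\Phi^HR}\operatorname{Br}_{H/K'}R(K')\cong\operatorname{Br}_{H/K'}B(K').$$
Now (2.1) follows from the last assertion of Lemma 4.2.

**(b)** By (a) and Proposition 3.1, $\operatorname{Hom}_R(B,C)=\operatorname{Hom}_R(B,C')$. An element of this set is a pair consisting of an equivariant $R(K)$-algebra map $B(K)\to C(K)$ and an $\bar R$-algebra map $\bar B\to\bar C$, such that the two induced maps $\bar B\to tC$ agree.

By induction, the second map is the same as a map of systems $\Phi\bar B\to\Phi\bar C$, and agreement can be tested after applying each $\Phi^H$. By (4.1), this compares two maps $\Phi^HB\to\operatorname{Br}_{H/K'}C(K')$ for each $p$-pair $(K',H)$ with $K'\in\mathcal K$. By (E1) and (4.2), we may compare them in $Z_{K',H}\Phi C$ instead. The condition is therefore exactly compatibility with the maps $\tau_{K',H}$.

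**(c)** Let $E$ be an étale system under $\Phi R$. Replacing its values on $\mathcal K$ by zero gives an étale system $\bar E$ under $\Phi\bar R$. By induction, $\bar E=\Phi B_1$ for an étale $\bar R$-algebra $B_1$. By Lemma 4.2, $B_0=\beta(E(K))$ is étale and separable over $\beta R$. We will glue $B_0$ and $B_1$ over $tR$.

Let $H\notin\mathcal F\cup\mathcal K$. By (E1), the maps $\tau_{K',H}$ lift uniquely to a map of $\Phi^HR$-algebras
$$\sigma_H\colon E(H)\to\prod_{K'}\operatorname{Br}_{H/K'}E(K')=\Phi^H\bar B_0.$$
These maps commute with conjugation by uniqueness.

They also commute with $\tau_{H,L}$ for each $p$-pair $(H,L)$. Indeed,
$$Z_{H,L}\Phi\bar B_0=\prod_{K'}\big(\operatorname{Br}_{H/K'}E(K')\big)_L,$$
where now both $(K',H)$ and $(K',L)$ are $p$-pairs. The other factors are moved by $L$ or have characteristic different from $p$, and so they die. Each remaining factor maps to $Z_{K',L}E$ by a Frobenius isomorphism. By (E1) we may check the required identity in $Z_{K',L}E$, where it is the transitivity axiom for $E$.

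By induction, $\sigma$ comes from a map $B_1\to\bar B_0$. This gives a map $B_1\otimes_{\bar R}tR\to\bar B_0$ of étale $tR$-algebras. On the factors of $\Phi^H$ it is the map of étale algebras
$$E(H)\otimes_{\Phi^HR}\operatorname{Br}_{H/K'}R(K')\to\operatorname{Br}_{H/K'}E(K').$$
By Lemma 4.2, its base change along (4.2) is (2.1). So it is an isomorphism by (E1). Part (b) for $tR$ now gives $B_1\otimes_{\bar R}tR\cong\bar B_0$.

Lemma 3.2 patches $B_0$ and $B_1$ to a flat separable $R'$-algebra. Proposition 3.3(a) lifts this to a flat $R$-algebra $B$. By construction $\Phi^HB\cong E(H)$ for all $H$, so $B$ is étale.

These isomorphisms respect conjugation and the maps $\tau$ that come from $B_1$. They respect $\tau_{K',H}$ because $B\to B_0$ is an isomorphism at $K'$ and induces $\sigma_H$ on $\Phi^H$. ∎

## 5. Normed ring spectra: proof of Theorem B

We use the functor $T\mapsto\mathrm{Sp}^T$ on the category $\mathrm{Span}$ of spans of finite $G$-sets [BH, §9]. It sends $G/H$ to $\mathrm{Sp}^H$, backward maps to restrictions, and forward maps to Hill–Hopkins–Ravenel norms. The functor $\alpha_!$ attached to a span $\alpha$ is symmetric monoidal. It preserves sifted colimits and connective objects.

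A *normed $G$-ring spectrum* is a section of the associated cocartesian fibration that is cocartesian over backward maps. These model strictly commutative $G$-ring spectra [LLP]. Coproducts of normed rings are tensor products, so we may equivalently take sections with values in $\operatorname{CAlg}(\mathrm{Sp}^T)$.

The discrete normed rings are the Tambara functors, and $\pi_0$ is left adjoint to their inclusion into connective normed rings [U, CHLL]. The norms on $\pi_0$ are induced by the structure maps of the section.

For a normed ring $A$, let $\mathcal X_A\to\mathrm{Span}$ be the cocartesian fibration with fibres $\operatorname{CAlg}(\mathrm{Sp}^T)_{A_T/}$. Its pushforward along $\alpha\colon S\to T$ is
$$\alpha^A_!B=A_T\otimes_{\alpha_!A_S}\alpha_!B.$$
Normed $A$-algebras are the sections of $\mathcal X_A$ that are cocartesian over backward maps. Base change along a normed map $A\to A'$ commutes with pushforward.

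Let $\mathcal E_A\subset\mathcal X_A$ be the full subcategory of algebras that are flat and have étale $\pi_0$ over each orbit.

**Lemma 5.1.** *$\mathcal E_A$ is closed under pushforward.*

*Proof.* Restrictions and tensor products preserve étale algebras, so it suffices to treat a norm $N=N_K^H$. By base change we may assume that $A$ is connective; the connective cover is normed by Lemma 5.2 below. Put $R=\pi_0A$. Let $B$ be étale over $A_{G/K}$, and let $P$ be its pushforward. Then $P$ is connective.

Suppressing restrictions from the notation, we have $R\otimes_AP\simeq R\otimes_{NR}N(\pi_0B)$, with norms and tensor products formed in spectra. The functor $M\mapsto R\otimes_{NR}NM$ preserves filtered colimits. It sends $R\wedge T_+$ to $R\wedge\operatorname{Map}_K(H,T)_+$. By Lazard's theorem, $R\otimes_AP$ is flat over $R$. So $P\otimes_A-$ preserves discrete modules, and $P$ is flat.

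For $L\le H$, the double coset formula and the diagonal equivalence [HHR, Appendix B] give a natural monoidal equivalence
$$\Phi^LN_K^HX\simeq\bigotimes_{h\in L\backslash H/K}\Phi^{K\cap h^{-1}Lh}X.$$
Also $\Phi^L\pi_0=\pi_0\Phi^L$ on connective spectra. Hence $\Phi^LR\to\Phi^L\pi_0P$ is a base change of a tensor product of étale ring maps, and is étale. ∎

**Lemma 5.2.** *Let $\mathcal X\to\mathrm{Span}$ be a cocartesian fibration, $\mathcal E\subset\mathcal X$ a full subcategory closed under pushforward, and $C$ a section. Suppose that for each $T$ there is a map $B_T\to C_T$ that is terminal among maps from objects of $\mathcal E_T$. Then these maps assemble to a map of sections $B\to C$. If $C$ is cocartesian over backward maps and restrictions preserve these terminal maps, then $B$ is also cocartesian over backward maps.*

*Proof.* Maps out of $P\in\mathcal E_S$ lying over $\alpha\colon S\to T$ are the same as maps out of $\alpha_!P\in\mathcal E_T$ in the fibre. So $B_T$ represents the presheaf $\operatorname{Map}_{\mathcal X}(-,C_T)$ on all of $\mathcal E$. The Yoneda lemma makes $B_T\to C_T$ functorial in $T$. The last claim follows from uniqueness of terminal objects. ∎

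Taking $\mathcal E$ to be the connective algebras shows that $\tau_{\ge0}A\to A$ is a map of normed rings.

*Proof of Theorem B.* Consider the normed maps $A\leftarrow\tau_{\ge0}A\to\pi_0A$. By Lemma 5.1, base change gives maps of cocartesian fibrations
$$\mathcal E_A\leftarrow\mathcal E_{\tau_{\ge0}A}\to\mathcal E_{\pi_0A}.$$
By Theorem 4.1(a) and Proposition 3.3(b), these are equivalences on every fibre. They are therefore equivalences, and so induce equivalences on normed algebras. Flat algebras over $\pi_0A$ are discrete. This proves the first claim.

For the second claim, the end formula for mapping spaces of sections gives
$$\operatorname{Map}_A(B,C)\simeq\lim_{\alpha\colon S\to T}\operatorname{Map}_{A_T}(\alpha^A_!B_S,C_T),$$
where the limit is over the twisted arrow category. By Lemma 5.1 and Proposition 3.1, the right side inverts every map in the variable $C$ that is an isomorphism on $\pi_0$.

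By base change we may assume that $A$ and $B$ are connective. We may then replace $C$ by $\tau_{\ge0}C$, and then by $\pi_0C$. The claim is now the adjunction for $\pi_0$. ∎

## 6. Constructing norms: proof of Theorem A

### Geometric norms and ghosts

Let $R$ be a Tambara functor, $f\colon O'\to O$ a map of orbits, and $g\colon U\to O'$ a map of finite $G$-sets. Modulo proper transfers, Tambara's exponential formula reads
$$N_fT_g(a)\equiv\sum_{s\text{ a section of }g}N_f(s^*a).$$
So $N_f$ induces a ring map on geometric fixed points, and $\Phi R$ is a diagram. For a $p$-pair, the double coset formula gives
$$\tau_{K,H}(n_K^Ha)=a^{[H:K]}\quad\text{in }Z_{K,H}\Phi R.\tag{6.1}$$

For a diagram $E$, let $\Gamma E(T)$ be the ring of functions $a$ that assign an element $a(t)\in E(O)$ to each map $t\colon O\to T$ from an orbit, compatibly with isomorphisms of orbits. Restriction is given by composition. For $f\colon S\to T$ put
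$$(T_fa)(t)=\sum_{s\colon O\to S,\ fs=t}a(s),\qquad (N_fa)(t)=\prod_{\text{orbits }O'\subset O\times_TS}E(O'\to O)\big(a(O'\to S)\big).$$

These formulas are functorial and compatible with pullback. They also satisfy the exponential formula. Indeed, a lift of $t$ to $\prod_fU$ is a choice of a lift to $U$ on each orbit $O'$, so that formula is the expansion of a product of sums. Thus $\Gamma E$ is a Tambara functor.

Green functor maps $P\to\Gamma E$ correspond to conjugation-equivariant families of ring maps $\phi\colon\Phi^HP\to E(H)$, by $a\mapsto(t\mapsto\phi(t^*a))$. If $P$ is a Tambara functor, such a map preserves norms exactly when $\phi$ is a map of diagrams. So $\Gamma$ is right adjoint to $\Phi$.

### From the Smith condition to Brauer systems

Put $D=\Phi R$, and let $E$ be a levelwise étale diagram under $D$. Fix a $p$-pair $(K,H)$. Write $Z=Z_{K,H}$, and let $F$ be the $[H:K]$-th power map. By (6.1) for $D$, there is a map
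$$\theta\colon ZE\otimes_{ZD,F}ZD\to E(H)\otimes_{D(H),\tau}ZD,\qquad a\otimes z\mapsto n_K^H(a)\otimes z.$$
Both sides are étale over $ZD$, by (E3). The points of $ZD$ give exactly the Tate points, and over them $\theta$ induces the maps in the Smith condition. By (E2), **the Smith condition holds if and only if every $\theta$ is an isomorphism.**

Let $\rho\colon ZE\otimes_{ZD,F}ZD\to ZE$ be the relative Frobenius $a\otimes z\mapsto F(a)z$. It is an isomorphism by (E2).

If $E=\Phi B$ for an étale Tambara algebra $B$, then (6.1) says that $\theta$ followed by (2.1) is $\rho$. So $\Phi B$ satisfies the Smith condition, by Theorem 4.1(a).

From now on assume that $E$ satisfies the Smith condition. Surjectivity of $\theta$ gives a uniqueness principle.

**(U)** *Suppose that two ring maps out of $E(H)$ agree on $n_K^HE(K)$ and on $D(H)$, and that their restriction to $D(H)$ factors through $\tau_{K,H}$. Then they are equal.*

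Define $\tau_{K,H}\colon E(H)\to ZE$ by $a\mapsto\rho\theta^{-1}(a\otimes1)$. It is compatible with $\tau$ on $D$, and it satisfies (2.1) and (6.1).

By (U), it is the only map that is compatible with $\tau$ on $D$ and satisfies (6.1). These two properties are preserved by conjugation and by the composition in the transitivity axiom. So $E$ is an étale Brauer system under $D$.

By (U) and (6.1) again, for any Tambara $R$-algebra $C$, every map of diagrams $E\to\Phi C$ under $D$ is a map of Brauer systems.

### Congruences

Let $\Psi E(T)\subset\Gamma E(T)$ be the subring of those $a$ that satisfy
$$\tau_{L_0,L}(a(t))=a(t_0)\quad\text{in }Z_{L_0,L}E$$
for all $p$-pairs $(L_0,L)$ and all $t\colon G/L\to T$. Here $t_0$ is the composite of $t$ with $G/L_0\to G/L$. A Green functor map $P\to\Gamma E$ lands in $\Psi E$ exactly when the corresponding family $\Phi P\to E$ is a map of Brauer systems.

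**Lemma 6.1.** *$\Psi E$ is a Tambara $R$-subalgebra of $\Gamma E$.*

*Proof.* It contains the image of $R$ and is closed under restriction.

For transfers, $L/L_0$ permutes the terms of the sum defining $(T_fa)(t_0)$. Nontrivial orbits contribute zero in $Z_{L_0,L}E$. The fixed terms are the images under $\tau$ of the terms of $(T_fa)(t)$.

For norms, base change and multiplicativity reduce us to the case $f\colon G/M\to G/L$ and $t=\mathrm{id}$. Put $M_0=M\cap L_0$ and $m=[L:L_0M]$. Let $u\in E(M)$ and $v\in E(M_0)$ be the values of $a$ at the identity and at $G/M_0\to G/M$. Then $(N_fa)(t)=n_M^Lu$, while $(N_fa)(t_0)$ is a product of $m$ conjugates of $n_{M_0}^{L_0}v$ under $L$. So we must show that
$$\tau_{L_0,L}(n_M^Lu)=(n_{M_0}^{L_0}v)^m.$$

If $M\le L_0$, this is (6.1). Otherwise $(M_0,M)$ is a $p$-pair, and $v$ represents $\tau_{M_0,M}(u)$. It then suffices to show that the two ring maps
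$$\tau_{L_0,L}\circ n_M^L,\qquad \big(n_{M_0}^{L_0}\circ\tau_{M_0,M}(-)\big)^m$$
from $E(M)$ to $Z_{L_0,L}E$ are equal.

They agree on $D(M)$ by the double coset formula in $R$, and the second factors through $\tau_{M_0,M}$. By (6.1) and the equality $[L:L_0]=m[M:M_0]$, both send $n_{M_0}^Mb$ to $(n_{M_0}^{L_0}b)^{[L:L_0]}$. Now apply (U). ∎

### Proof of Theorem A

We have seen that $\Phi$ takes values in the stated category.

*Essential surjectivity.* Given $E$, Theorem 4.1(c) provides an étale Green $R$-algebra $B$ with $\Phi B\cong E$ as Brauer systems. This isomorphism defines a Green functor map $B\to\Psi E$.

Let $H\le G$, and let $P$ be an étale Green algebra over $\operatorname{res}_HR$. Theorem 4.1(b) for the group $H$ gives
$$\operatorname{Hom}(P,\operatorname{res}_HB)\cong\operatorname{Hom}_{\mathrm{Brauer}}(\Phi P,\operatorname{res}_HE)\cong\operatorname{Hom}(P,\operatorname{res}_H\Psi E),$$
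with all maps taken under the base. Thus, after restriction to any subgroup, $B$ is the terminal étale algebra mapping to $\Psi E$.

By Lemmas 5.1 and 6.1, we can apply Lemma 5.2 to $\mathcal E_R\subset\mathcal X_R$ and the section $\Psi E$. It makes $B$ a discrete normed $R$-algebra, that is, a Tambara $R$-algebra, in such a way that $B\to\Psi E\subset\Gamma E$ preserves norms. By adjunction, $\Phi B\cong E$ is an isomorphism of diagrams.

*Maps.* Let $B$ be étale, and let $\phi\colon\Phi B\to\Phi C$ be a map of diagrams under $D$. It is a map of Brauer systems, so it comes from a unique map of Green $R$-algebras $g\colon B\to C$. We must show that $g$ preserves norms.

For $\alpha\colon G/K\to G/H$, the map $g$ and the structure maps of $B$ and $C$ give two maps $\alpha_!^RB_{G/K}\to C_{G/H}$. It suffices to show that they agree.

Let $\gamma\colon C\to\Gamma\Phi C$ be the unit. Both $\gamma$ and $\gamma g$ preserve norms, the latter because it is adjoint to $\phi$. So the two maps agree after composing with $\gamma$. They therefore agree on geometric fixed points. Their source is étale by Lemma 5.1, so they are equal by Theorem 4.1(b). ∎

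## 7. Proof of Theorem C

The functor $\Phi^H$ from Tambara functors to rings has a right adjoint $\Gamma_H$. It sends a ring $k$ to $\Gamma$ of the diagram $O\mapsto k^{\operatorname{Hom}(O,G/H)}$. Each $\Gamma_Hk(T)$ is naturally a finite power of $k$. So $\Gamma_H$ preserves filtered colimits, and $\Phi^H$ preserves finite presentation.

**(1)⇒(2).** The map $\Phi^HR\to\Phi^HB$ is flat and finitely presented. Let $I_H$ be the kernel of its multiplication map; this is the image of $I(H)$. We must show that $I_H=I_H^2$.

We follow an argument of Hill–Lawson–Wilson [Wi, Theorem 2.14]. Suppose that $I_K=I_K^2$ for all $K<H$. Then $n_K^H(I_K)\subset I_H^2$, so $I^{>1}(H)$ maps into $I_H^2$. Since $I=I^{>1}$, we get $I_H=I_H^2$.

**(2)⇒(1) and (3).** By Theorem 4.1, $B$ is separable, so $I=I^2$ and $\Omega^{1,G}_{B/R}=0$. By Theorem A the Smith condition holds. Theorem A also expresses $\operatorname{Hom}_R(B,C)$ as a finite limit of sets $\operatorname{Hom}_{\Phi^KR}(\Phi^KB,\Phi^HC)$. This commutes with filtered colimits in $C$, so $B$ is finitely presented.

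It remains to show that $L_{B/R}$ is acyclic. Put $Q=B\otimes_RP$, a simplicial $B$-algebra augmented to $B$. By flatness it is a resolution of $B\otimes_RB$.

Form $Q'$ by inverting, at each level $T$, the elements of $Q_0(T)$ that augment to $1$. These elements are closed under products, restrictions and norms. So $Q'$ is a simplicial Tambara functor with the usual universal property [N]. The inverted elements include lifts of the separability idempotent. Since localization is exact, $Q'\to B$ is a trivial fibration.

Since $P$ is cofibrant, the natural map $P\to Q'$ is simplicially homotopic over $B$ to the composite $P\to B\to Q'$. Moreover,
$$B\otimes_{Q'}\Omega^{1,G}_{Q'/B}\cong L_{B/R}.$$
Indeed, by [H] both sides corepresent, degreewise, the $R$-algebra maps $P\to B\ltimes M$ over $B$. The two homotopic maps induce the identity and zero on $L_{B/R}$. So $L_{B/R}$ is acyclic.

**(3)⇒(4).** This is Quillen's standard argument. Let $N^{>1}=0$ and fix a map $B\to C/N$. We have $C\times_{C/N}C\cong C\ltimes N$. So by [H], genuine derivations into $N$ act freely and transitively on any nonempty set of lifts to $C$.

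Choose a lift $g\colon P_0\to C$. Then $gd_0-gd_1$ is a $1$-cocycle in $\operatorname{Hom}_B(L_{B/R},N)$. This complex is acyclic, because $L_{B/R}$ is a bounded below acyclic complex of projectives. So $g$ can be corrected to descend to $B$, and the resulting lift is unique.

**(4)⇒(2).** We first extend the lifting property. For a Tambara ideal $N$, let $N_j\subset N$ consist of the elements whose restrictions to all subgroups of order less than $j$ vanish. By the double coset formulas these are Tambara ideals, with $N_1=N$ and $N_{|G|+1}=0$. Suppose that
$$N_{|L|}(L)^2=0\quad\text{for all }L\le G.\tag{7.1}$$

Then $N_j^{>1}\subset N_{j+1}$. For products this is immediate. A proper norm of an element of $N_j$, restricted to a subgroup $L$ of order $j$, either has a factor that is a norm of zero or is a product of at least two elements of $N_j(L)$. So maps out of $B$ lift uniquely along $C\to C/N$ whenever (7.1) holds.

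The functor $\Gamma_H$ sends square-zero extensions of rings to surjections whose kernels satisfy (7.1). Hence $\Phi^HR\to\Phi^HB$ is formally étale. It is finitely presented, so it is étale.

By Theorem A there are an algebra $\tilde B$ satisfying (2) and a map $f\colon\tilde B\to B$ such that $\Phi f$ is an isomorphism. Then $f$ is surjective, and every element of its kernel is a sum of proper transfers from $\tilde B$. By Frobenius reciprocity, the kernel satisfies (7.1). So $f$ has a section $s$. Since $\Phi(sf)=\mathrm{id}$, Theorem A gives $sf=\mathrm{id}$. ∎

## 8. Applications

**Proof of Corollary 1.** First let $R$ be arbitrary, and let $V$ be a $G$-equivariant étale $R(e)$-algebra. The free diagram under $\Phi R$ on $V$ is
$$E_V(H)=V_H\otimes_{R(e)_H}\Phi^HR.$$
It is levelwise étale by (E3). Its points over any point $x$ of $\Phi^HR$ are the $H$-invariant points of $V$ over $x\circ n_e^H$. So it satisfies the Smith condition. Theorem A gives an étale algebra $B_V$ with $B_V(e)=V$ and
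$$\operatorname{Hom}_R(B_V,C)=\operatorname{Hom}^G_{R(e)}(V,C(e)).\tag{8.1}$$

Now assume the hypothesis on $R$. Let $x\colon\Phi^HR\to k$ be a point with $H\ne e$. Then $y=x\circ n_e^H$ is $H$-invariant and satisfies $y(\operatorname{res}^H_ea)=x(a)^{|H|}$. Taking $a=\operatorname{tr}_K^H1$ shows that $[H:K]=0$ in $k$ for all $K<H$. So $k$ has characteristic $p>0$ and $H$ is a $p$-group.

Composing $y$ with the inverse of the $|H|$-th power map of $k$ exhibits $x$ as a Tate point of $(e,H)$. Hence, for any étale $B$, the Smith condition and (E2) show that $E_{B(e)}\to\Phi B$ is an isomorphism. Thus $B\cong B_{B(e)}$. ∎

**Example 8.1.** Let $G=C_p$ and let $R$ be the constant functor $\underline{\mathbb F}_p$. Let $B$ corepresent
$$C\mapsto\{a\in C(G): a^2=a,\ \operatorname{res}_e^Ga=0\}.$$
It is finitely presented. It has the lifting property in (4), because idempotents lift uniquely.

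Define $C$ by $C(G)=\mathbb F_p\times\mathbb F_p$ and $C(e)=\mathbb F_p$, with restriction the first projection, transfer zero, and norm the diagonal. There are two maps $B\to C$ and only one map $B\to R$, although $C(e)=R(e)$. By Corollary 1 and (8.1), $B$ is not étale. Uniqueness of lifts gives $\Omega^{1,G}_{B/R}=0$, so $B$ is not flat.

**Proof of Corollary 2.** For the Burnside functor, every $\Phi^H$ is $\mathbb Z$, and every point of characteristic $p$ is a Tate point of every $p$-pair. An algebra is finite exactly when all its geometric fixed points are finite. Finite étale $\mathbb Z$-algebras are powers of $\mathbb Z$.

By Theorem A, finite étale algebras therefore correspond contravariantly to presheaves $Y$ of finite sets on the orbit category such that $Y(G/H)=Y(G/K)^{H/K}$ for all $p$-pairs.

Let $H^\infty$ be the largest perfect subgroup of $H$. The condition on $Y$ is equivalent to
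$$Y(G/H)=Y(G/H^\infty)^{H/H^\infty}\quad\text{for all }H.$$
In one direction, use a chief series of the solvable group $H/H^\infty$. In the other, use that $K^\infty=H^\infty$ for a $p$-pair. For perfect $P$ we have $(G/H)^P=(G/H^\infty)^P/(H/H^\infty)$. So the displayed condition says exactly that $Y$ is right Kan extended from the orbits with perfect isotropy. This identifies the first and third categories.

By Theorem B, a finite étale algebra lifts to an étale normed algebra $B$ over the sphere, and $B$ is separable. The module $\pi_0B$ is finitely presented and flat, hence projective. A map of flat modules that is an isomorphism on $\pi_0$ is an equivalence. So $B$ is a retract of some $\Sigma^\infty T_+$, and is compact.

Conversely, let $B$ be compact and separable. Each $\Phi^HB$ is a compact separable commutative algebra in spectra, hence a finite power of the sphere [NP]. Connectivity is detected by geometric fixed points, so both $B$ and its dual $B^\vee$ are connective. For discrete $N$, the spectrum $B\otimes N=F(B^\vee,N)$ is then both connective and coconnective. So $B$ is flat, and it is finite étale. Theorem B now identifies the first and second categories. ∎

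**Proof of Corollary 3.** Let $C$ be any normed ring. By Theorem B, $\operatorname{Map}(B,C)\to\operatorname{Map}(A,C)$ is pulled back from the map of sets $\operatorname{Hom}(\pi_0B,\pi_0C)\to\operatorname{Hom}(\pi_0A,\pi_0C)$. Taking free loop spaces gives
$$\operatorname{Map}(B,C)^{S^1}\simeq\operatorname{Map}(B,C)\times_{\operatorname{Map}(A,C)}\operatorname{Map}(A,C)^{S^1}.$$
The claim follows from the Yoneda lemma. ∎

**Proof of Corollary 4.** Let $\mathcal L$ be the left adjoint of $R\mapsto R(e)$, from $G$-rings to Tambara functors. Brun [Br] proved that $\mathcal Lk(G)\cong\mathbb W_G(k)$ naturally when $G$ acts trivially on $k$. Put $R=\mathcal Lk$ and $B=\mathcal Lk'$. By adjunction, $\Phi R$ and $\Phi B$ are the constant diagrams $k$ and $k'$. By (8.1), $B=B_{k'}$ is étale over $R$.

We claim that $B(G)$ generates $B$ as an $R$-module. Let $M$ be the quotient of $B$ by the submodule it generates. For $H\le P\le G$ and $a\in k'$, the formulas of §6 show that $\operatorname{tr}_P^GN_e^P(a)$ maps to
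$$|(G/P)^H|\,a^{[P:H]}\in\Phi^HB=k'.$$
Taking $P=H$ shows that $\Phi^HM$ is killed by a positive integer.

For a prime $p$, let $P$ be the top of a maximal chain that starts at $H$ and in which each group is normal of index $p$ in the next. Then $|(G/P)^H|\equiv|(G/P)^P|\not\equiv0\pmod p$. By (E2), the $[P:H]$-th powers span $k'/p$ over $k$. So $\Phi^HM/p=0$ for all $p$. Hence every $\Phi^HM$ vanishes, and $M=0$.

It follows that every map $R_T\to B$ factors through some $R^n$. By Lazard's theorem, $B$ is a filtered colimit of modules $R^n$, so $B=R\otimes_{R(G)}B(G)$. For every $R(G)$-algebra $C$ we therefore have
$$\operatorname{Hom}_{R(G)}(B(G),C)=\operatorname{Hom}^{\mathrm{Green}}_R(B,R\otimes_{R(G)}C).$$
By Theorem 4.1(b), this functor of $C$ preserves filtered colimits. By Proposition 3.1, it inverts square-zero extensions. So $R(G)\to B(G)$ is étale. ∎
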